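\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\fh{\mathfrak{h}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\bF{\mathbf{F}}
\newcommand\one{\mathbf{1}}
\newcommand\id{\mathrm{id}}
\newcommand\el{\mathsf{e}}
\newcommand{\dia}[1]{\begin{tikzpicture}[>=stealth,scale=.6,%
  baseline={([yshift=-.5ex]current bounding box.center)}]#1\end{tikzpicture}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Koszul complexes and Heisenberg categorification]
{Koszul complexes, Hecke algebras, and Heisenberg categorification}
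\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Licata and Savage that the integral
Heisenberg algebra embeds in the Grothendieck ring of their $q$-deformation of
Khovanov's category. The Heisenberg relation comes from the exactness of a
Koszul complex, and injectivity comes from the fact that the class of the unit
object has infinite order. The proof uses neither finite general linear groups,
nor the irreducible representations of Hecke algebras, nor bases of morphism
spaces. It works over any field in which the quantum integers are nonzero.
\end{abstract}

\maketitle
\thispagestyle{empty}
\tableofcontents

\section{Introduction}

Induction and restriction make the Grothendieck groups of the symmetric groups,
taken together, into the Fock space of a Heisenberg algebra. This goes back to
Geissinger \cite{Gei77} and Zelevinsky \cite{Zel81}. Khovanov \cite{Kho14}
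encoded the natural transformations between these functors in a category of
planar diagrams, and Licata and Savage \cite{LS13} deformed his category to a
category $\cH(q)$ adapted to Hecke algebras. Their main theorem says that, in
characteristic zero and for $q$ not a root of unity, symmetric and exterior
powers of the two generating objects define an injective homomorphism
\[
  \bF \colon \fh_\Z \to K_0(\cH(q)), \qquad
  a_n \mapsto [S_-^n], \quad b_n \mapsto [\Lambda_+^n],
\]
where $\fh_\Z$ is an integral form of the Heisenberg algebra. The purpose of
this paper is to give a simpler proof of this theorem
(Theorem~\ref{thm:main}), including the isomorphisms of objects that make $\bF$
well defined (Theorem~\ref{thm:relations}).

The original proof has three steps. First, $S_-^n \otimes \Lambda_+^m$ is
decomposed by computing an explicit resolution of its identity morphism. Next,
$\cH(q)$ is made to act on modules for Hecke algebras; the isotopy invariance of
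this action is deduced from parabolic induction for $GL_n(\mathbb{F}_q)$ by
interpolation in $q$. Finally, the action on Grothendieck groups is computed on
irreducible modules, using Schur functions, and is found to be faithful.

Later treatments of related categories also use a good deal of structure.
Mackaay and Savage \cite{MS18} obtain the Heisenberg relation from a filtration
on morphism spaces. Rosso and Savage \cite{RS17} obtain injectivity from the
faithfulness of the Fock space of a Heisenberg double. For $q=1$, Brundan,
Savage and Webster \cite{BSW23} prove the stronger statement that $\bF$ is an
isomorphism, using a categorical comultiplication and a basis theorem. In
\cite{BSW20} they construct actions of quantum Heisenberg categories from new
presentations, but do not treat Grothendieck rings. Surjectivity of $\bF$ is only
conjectured in \cite{LS13}, and we do not address it.

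We replace the three steps as follows. For the first, we observe that caps make
the objects $S_-^n \otimes \Lambda_+^m$ into a complex. Its cycles are the
objects $\Lambda_+^m \otimes S_-^n$, and a cup shows that every cycle is a
boundary. The required decomposition is then the splitting of a term of this
complex into cycles and boundaries. For the second, isotopy invariance reduces
to a single identity, which is the symmetry of the standard trace on the Hecke
algebra. The third step is not needed. A homomorphism out of $\fh_\Z$ is
injective as soon as it is injective on $\Z$, so the action is used only to show
that $[\one]$ has infinite order.

Several ingredients are borrowed. The crossings, cups and caps between
symmetrizers, and the bimodule maps defining the action, are those of
\cite{Kho14,LS13}. Our complex is modeled on the Koszul complex of a Hecke
symmetry and its contracting homotopy \cite{Gur91,LyS93}. Complexes of symmetric
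and exterior powers in Khovanov's category, with the two factors in the opposite
order, appear as categorical Bernstein operators in \cite{CS15,Gon18}. The use of
a trace to produce adjunctions is standard for symmetric algebras; see
\cite{Bro09}, \cite[\S2.2]{SVV17} and \cite[Proposition~5.13]{MS18}. The
injectivity criterion is an integral version of the simplicity of the Weyl
algebra. Our contribution is the proof assembled from these ideas, in particular
the argument of Section~\ref{sec:koszul}. It relies on no result of
\cite{Kho14,LS13}.

The paper is organized as follows. Section~\ref{sec:algebras} fixes notation for
Hecke algebras and proves the injectivity criterion. Section~\ref{sec:category}
recalls the category. In Section~\ref{sec:categorification} we prove the
Heisenberg relations and state the main theorem. In Section~\ref{sec:action} we
construct the action and complete the proof.

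\section{Hecke algebras and the Heisenberg algebra} \label{sec:algebras}

Throughout, $\kk$ is a field and $q \in \kk^\times$ satisfies
\[
  [n]_q := 1 + q + \dots + q^{n-1} \ne 0 \quad \text{for all } n \ge 1.
\]
This holds if $q$ is not a root of unity, and also if $q=1$ and $\kk$ has
characteristic zero.

\subsection{Hecke algebras}

\begin{definition}[Hecke algebra]
The $\kk$-algebra $H_n$ has generators $t_1,\dots,t_{n-1}$, subject to the braid
relations and to $t_i^2 = q + (q-1)t_i$. In particular, $H_0 = H_1 = \kk$.
\end{definition}

We use two textbook facts \cite[Theorem~4.4.6 and Proposition~8.1.1]{GP00}.
First, $H_n$ has a basis $\{t_w\}_{w \in S_n}$, with $t_vt_w = t_{vw}$ whenever
$\ell(vw) = \ell(v)+\ell(w)$. Second, the linear form $\tau$ given by
$\tau(t_w) = \delta_{w,1}$ satisfies
\begin{equation} \label{eq:trace}
  \tau(t_vt_w) = q^{\ell(v)} \delta_{vw,1}.
\end{equation}
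Thus $(x,y) \mapsto \tau(xy)$ is symmetric and nondegenerate on each $H_n$.

The $q$-symmetrizer and $q$-antisymmetrizer are
\[
  e(n) = \frac{1}{[n]_q!} \sum_{w \in S_n} t_w, \qquad
  e'(n) = \frac{1}{[n]_{q^{-1}}!} \sum_{w \in S_n} (-q)^{-\ell(w)} t_w.
\]
Pairing $w$ with $s_iw$ gives $t_ie(n) = qe(n)$ and $t_ie'(n) = -e'(n)$. Since
$\sum_w q^{\ell(w)} = [n]_q!$, it follows that on any $H_n$-module $e(n)$ is a
projection onto the vectors on which every $t_i$ acts by $q$, and $e'(n)$ is a
projection onto those on which every $t_i$ acts by $-1$. Both elements are
unchanged by $t_i \mapsto t_{n-i}$.

Each $w \in S_{n+1}$ is uniquely $s_i \dotsm s_1 w'$ with $0 \le i \le n$ and
$w' \in \langle s_2,\dots,s_n \rangle$, and the lengths add. Hence, for a vector
$v$ in an $H_{n+1}$-module,
\begin{equation} \label{eq:coset}
\begin{aligned}
  [n+1]_q\, e(n+1)v &= \sum_{i=0}^n t_i \dotsm t_1 v
    && \text{if $t_kv = qv$ for all $k \ge 2$}, \\
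  [n+1]_{q^{-1}}\, e'(n+1)v &= \sum_{i=0}^n (-q)^{-i} t_i \dotsm t_1 v
    && \text{if $t_kv = -v$ for all $k \ge 2$}.
\end{aligned}
\end{equation}

\subsection{The Heisenberg algebra}

\begin{definition}[Integral Heisenberg algebra]
The ring $\fh_\Z$ has generators $a_n,b_n$ for $n \ge 1$ and relations
\begin{equation} \label{eq:heis}
  a_na_m = a_ma_n, \qquad b_nb_m = b_mb_n, \qquad
  a_nb_m = b_ma_n + b_{m-1}a_{n-1},
\end{equation}
where $a_0=b_0=1$.
\end{definition}

For a partition $\lambda$, write $a_\lambda = a_{\lambda_1}a_{\lambda_2}\dotsm$,
and similarly for other families of commuting elements. The last relation moves
an $a$ to the right of a $b$, at the cost of a term whose indices have a smaller
sum. So the products $b_\lambda a_\mu$ span $\fh_\Z$.

\begin{lemma} \label{lem:simple}
Let $R$ be a ring in which $1$ has infinite additive order. Then every unital
ring homomorphism $\fh_\Z \to R$ is injective.
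\end{lemma}

\begin{proof}
Denote the images of the generators again by $a_n, b_n$. Suppose that
$\sum z_{\lambda\mu} b_\lambda a_\mu = 0$ in $R$, where the integers
$z_{\lambda\mu}$ are not all zero. Let $N$ be the largest value of
$|\lambda|+|\mu|$ with $z_{\lambda\mu} \ne 0$.

The series $A(x) = \sum_{n \ge 0} a_nx^n$ and $B(y) = \sum_{n \ge 0} b_ny^n$ are
invertible, and \eqref{eq:heis} gives $A(x)B(y) = (1+xy)B(y)A(x)$. In
$R[[x_1,\dots,x_N,y_1,\dots,y_N]]$, put
\[
  G = B(y_1)^{-1} \dotsm B(y_N)^{-1} A(x_1) \dotsm A(x_N).
\]
Conjugation by $G$ multiplies $B(y)$ by $\prod_i (1+x_iy)$ and $A(x)$ by
$\prod_i (1+xy_i)$. In other words,
\[
  Gb_mG^{-1} = \sum_{k=0}^m \el_k(x_1,\dots,x_N)\, b_{m-k}, \qquad
  Ga_mG^{-1} = \sum_{k=0}^m \el_k(y_1,\dots,y_N)\, a_{m-k},
\]
where $\el_k$ is the $k$-th elementary symmetric polynomial. Conjugating our
relation by $G$ and taking the terms of degree $N$ in the variables, we get
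\[
  \sum_{|\lambda|+|\mu|=N} z_{\lambda\mu}\,
  \el_\lambda(x_1,\dots,x_N)\, \el_\mu(y_1,\dots,y_N) = 0.
\]
Since $\Z \to R$ is injective, this is an identity of polynomials over $\Z$. It
contradicts the algebraic independence of $\el_1,\dots,\el_N$.
\end{proof}

\section{The graphical category} \label{sec:category}

\subsection{Definition} \label{sec:definition}

We recall the $\kk$-linear strict monoidal category $\cH'(q)$ of
\cite[\S3.1]{LS13}. Its objects are direct sums of words in two letters,
$P = Q_+$ and $Q = Q_-$, drawn as upward and downward strands. Its morphisms are
linear combinations of oriented immersed curves in a strip, with no triple
points, up to isotopy and the local relations below. Diagrams are read from
bottom to top. We name the crossings, cups and caps as follows:
\begin{gather*}
  t^+ = \dia{\draw[->](0,0)--(1,1); \draw[->](1,0)--(0,1);}\,, \quad
  t^- = \dia{\draw[<-](0,0)--(1,1); \draw[<-](1,0)--(0,1);}\,, \quad
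  \sigma = \dia{\draw[->](0,0)--(1,1); \draw[->](0,1)--(1,0);}
    \colon PQ \to QP, \quad
  \sigma' = \dia{\draw[->](1,1)--(0,0); \draw[->](1,0)--(0,1);}
    \colon QP \to PQ, \\
  u = \dia{\draw[->](0,.5) arc(180:360:.5);} \colon \one \to QP, \qquad
  c = \dia{\draw[->](1,0) arc(0:180:.5);} \colon QP \to \one, \\
  \eta = \dia{\draw[->](1,.5) arc(360:180:.5);} \colon \one \to PQ, \qquad
  \varepsilon = \dia{\draw[->](0,0) arc(180:0:.5);} \colon PQ \to \one.
\end{gather*}
An object in a formula stands for its identity morphism, so that $Qt^+$ means
$\id_Q \otimes t^+$. The local relations are
\begin{gather}
  (t^+)^2 = q + (q-1)t^+, \qquad
  (t^+P)(Pt^+)(t^+P) = (Pt^+)(t^+P)(Pt^+), \label{eq:hecke} \\
  \sigma'\sigma = q, \qquad \sigma\sigma' = q - q\,uc, \label{eq:double} \\
  cu = 1, \qquad (cP)(Qt^+)(uP) = 0. \label{eq:curl}
\end{gather}
The diagram in the last relation is the \emph{left curl}. We write $\cH(q)$ for
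the Karoubi envelope of $\cH'(q)$, and $K_0(\cH(q))$ for its split Grothendieck
ring.

Diagrams up to isotopy form the free strict pivotal category on $P$ and $t^+$;
see \cite{FY92} and \cite[\S4.2]{Sel11}. Concretely, a strict monoidal functor on
them is specified by images of $P,Q,t^+,u,\varepsilon,\eta,c$ satisfying two
conditions. The first is that $(u,\varepsilon)$ and $(\eta,c)$ satisfy the zigzag
identities. The second is \emph{cyclicity}: rotating $t^+$ through a half turn
gives the same result with either pair. If $t^-$ is defined by rotating with
$(u,\varepsilon)$, then cyclicity is the identity
\begin{equation} \label{eq:cyclic}
  c\,(QcP)(t^-PP) = c\,(QcP)(QQt^+).
\end{equation}
The sideways crossings are then
\begin{equation} \label{eq:sideways}
  \sigma = (QP\varepsilon)(Qt^+Q)(uPQ), \qquad
  \sigma' = (cPQ)(Qt^+Q)(QP\eta).
\end{equation}

\subsection{Local moves}

Slicing a diagram in two ways gives each of the following identities:
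\begin{align}
  \dia{\draw[->](2,0) arc(0:180:1); \draw[->](1,1.5)--(1,0);}
    \quad &= \quad (cQ)(Q\sigma') = (Qc)(t^-P), \label{eq:fork-down} \\
  \dia{\draw[->](2,0) arc(0:180:1); \draw[->](1,0)--(1,1.5);}
    \quad &= \quad (Pc)(\sigma'P) = (cP)(Qt^+), \label{eq:fork-up} \\
  \dia{\draw[->](0,1.5) arc(180:360:1); \draw[->](1,0)--(1,1.5);}
    \quad &= \quad (Qt^+)(uP) = (\sigma P)(Pu). \label{eq:fork-cup}
\end{align}
By \eqref{eq:fork-down}, \eqref{eq:fork-cup} and $\sigma'\sigma = q$,
\begin{equation} \label{eq:overlap}
  (QcP)(t^- \otimes t^+)(QuP) =
  \dia{\draw[->](3,0) .. controls (3,2.2) and (0,2.2) .. (0,0);
       \draw[->](0,2) .. controls (0,-.2) and (3,-.2) .. (3,2);}
  = (cQP)\bigl(Q(\sigma'\sigma)P\bigr)(QPu) = q\,uc.
\end{equation}
Rotating the left curl gives
\begin{equation} \label{eq:curls}
  c\sigma = 0, \qquad (Qc)(t^-P)(Qu) = 0.
\end{equation}
Rotating \eqref{eq:hecke} through a half turn shows that $t^-$ satisfies the
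Hecke relations as well.

\begin{lemma} \label{lem:slide}
Consider the composites $PPQ \to QPP$ and $PQQ \to QQP$ of two crossings
$\sigma$, and the composites $QPP \to PPQ$ and $QQP \to PQQ$ of two crossings
$\sigma'$. Each commutes with the crossing of its two equally oriented strands.
\end{lemma}

\begin{proof}
In the first two cases all three strands can be drawn running from left to right,
and in the last two from right to left. After a quarter turn, each assertion is
the braid relation in \eqref{eq:hecke}.
\end{proof}

\section{Categorification of the Heisenberg algebra} \label{sec:categorification}

\subsection{Projectors}

Crossings give actions of $H_n$ on $Q^n$ and on $P^n$, and hence objects
\[
  S_-^n = (Q^n, e(n)), \qquad \Lambda_+^n = (P^n, e'(n))
\]
of $\cH(q)$. Put
\[
  K_{n,m} = S_-^n \otimes \Lambda_+^m, \qquad
  L_{n,m} = \Lambda_+^m \otimes S_-^n,
\]
both being zero if an index is negative.

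In $Q^nP^m$, number the downward strands $1,\dots,n$ and the upward strands
$1,\dots,m$, in both cases from the center outwards. Strands keep their numbers
when they pass through sideways crossings. We write $t_i^-$ for the crossing of
downward strands $i$ and $i+1$, and $t_j^+$ for that of upward strands $j$ and
$j+1$. We write $\sigma_{ij}$, $\sigma'_{ij}$ and $c_{ij}$ for the crossings and
the cap involving downward strand $i$ and upward strand $j$. These symbols are
used only when the two strands are adjacent. Without subscripts, $c$ and $u$
denote a cap and a cup at the center, with $c=0$ if $nm=0$.

\begin{definition}[Admissible morphism]
A morphism $f$ of $\cH(q)$ with target $Q^nP^m$ or $P^mQ^n$ is \emph{admissible}
if $t_i^-f = qf$ and $t_j^+f = -f$ for all $i,j$.
\end{definition}

Thus the morphisms $Z \to K_{n,m}$ are exactly the admissible morphisms
$Z \to Q^nP^m$, and likewise for $L_{n,m}$ and $P^mQ^n$.

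\subsection{The Koszul complex} \label{sec:koszul}

The central cap does not meet the crossings $t_k^\pm$ with $k \ge 2$. So $cf$ is
admissible whenever $f$ is, and $c$ restricts to a morphism
\[
  d \colon K_{n,m} \to K_{n-1,m-1}.
\]
If $n,m \ge 2$, applying \eqref{eq:cyclic} to an admissible $f$ gives
$q\,ccf = -ccf$. Since $1+q \ne 0$, we have $d^2 = 0$.

Let $\alpha \colon Q^nP^m \to P^mQ^n$ move the upward strands to the left one at
a time. It is the composite of the $\sigma'_{ij}$, applied in the order
\[
  (i,j) = (1,1), (2,1), \dots, (n,1), (1,2), \dots, (n,m).
\]
Let $\beta \colon P^mQ^n \to Q^nP^m$ be the composite of the $\sigma_{ij}$ in the
opposite order. By Lemma~\ref{lem:slide}, both $\alpha$ and $\beta$ commute with
all $t_k^\pm$, so they preserve admissibility.

\begin{lemma}[Cycles] \label{lem:cycles}
For $n,m \ge 0$, the morphism $\beta \colon L_{n,m} \to K_{n,m}$ is a kernel of
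$d$.
\end{lemma}

\begin{proof}
We may assume that $n,m \ge 1$. By \eqref{eq:double} we have
$\alpha\beta = q^{nm}$, so $\beta$ is a monomorphism. The top crossing of $\beta$
is $\sigma_{11}$, so $c\beta = 0$ by \eqref{eq:curls}. It remains to show that an
admissible $f$ with $cf=0$ factors through $\beta$. We show that
$\beta\alpha f = q^{nm}f$.

Let $\alpha_{ij}$ be the part of $\alpha$ that precedes $\sigma'_{ij}$. In
$\beta\alpha$, cancel the pairs $\sigma_{ij}\sigma'_{ij}$ one after another using
\eqref{eq:double}. Every error term factors through some $c_{ij}\alpha_{ij}$, so
it suffices to prove that
\[
  c_{ij}\alpha_{ij}f = 0 \quad \text{for all } i,j.
\]

If $i>1$, then $\alpha_{ij} = \sigma'_{i-1,j}\alpha_{i-1,j}$. In
$\alpha_{i-1,j}$, downward strands $i-1$ and $i$ cross the same upward strands.
Hence \eqref{eq:fork-down} and Lemma~\ref{lem:slide} give
\[
  c_{ij}\alpha_{ij}f
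  = c_{i-1,j}\,t_{i-1}^-\,\alpha_{i-1,j}f
  = c_{i-1,j}\,\alpha_{i-1,j}\,t_{i-1}^-f
  = q\,c_{i-1,j}\,\alpha_{i-1,j}f.
\]
This reduces us to the case $i=1$. Changing the heights of the crossings, write
$\alpha_{1j} = \gamma\,\sigma'_{1,j-1} \dotsm \sigma'_{11}$, where $\gamma$
consists of the $\sigma'_{kl}$ with $k \ge 2$ and $l<j$. Then $\gamma$ does not
meet the cap $c_{1j}$, and $j-1$ applications of \eqref{eq:fork-up} give
\[
  c_{1j}\alpha_{1j}f
  = \gamma\,c_{1j}\,\sigma'_{1,j-1} \dotsm \sigma'_{11}f
  = \gamma\,c\,t_1^+ \dotsm t_{j-1}^+f
  = (-1)^{j-1}\gamma\,cf = 0. \qedhere
\]
\end{proof}

\begin{lemma}[Cycles are boundaries] \label{lem:boundaries}
Let $n,m \ge 0$. If $f \colon Z \to K_{n,m}$ satisfies $df=0$, then $f = dg$ for
some $g \colon Z \to K_{n+1,m+1}$.
\end{lemma}

\begin{proof}
Put $g = [n+1]_q\,[m+1]_{q^{-1}} \bigl(e(n+1) \otimes e'(m+1)\bigr)uf$, which is
admissible. For $k \ge 2$, the crossings $t_k^-$ and $t_k^+$ act on $uf$ by $q$
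and $-1$. So \eqref{eq:coset} gives
\[
  cg = \sum_{i=0}^n \sum_{j=0}^m
  (-q)^{-j}\, c\,(t_i^- \dotsm t_1^-)(t_j^+ \dotsm t_1^+)\,uf.
\]
The term with $i=j=0$ is $cuf = f$. In every other term, the crossings with index
at least $2$ move above the cap, and what remains below them is one of
\[
  c\,t_1^-uf, \qquad c\,t_1^+uf, \qquad c\,t_1^-t_1^+uf.
\]
The first two contain a left curl. The third equals $q\,ucf = 0$ by
\eqref{eq:overlap}.
\end{proof}

\begin{theorem} \label{thm:relations}
For $n,m \ge 1$, there are isomorphisms in $\cH(q)$
\begin{gather*}
  S_-^n \otimes S_-^m \cong S_-^m \otimes S_-^n, \qquad
  \Lambda_+^n \otimes \Lambda_+^m \cong \Lambda_+^m \otimes \Lambda_+^n, \\
  S_-^n \otimes \Lambda_+^m \cong
  \bigl(\Lambda_+^m \otimes S_-^n\bigr) \oplus
  \bigl(\Lambda_+^{m-1} \otimes S_-^{n-1}\bigr).
\end{gather*}
\end{theorem}

\begin{proof}
Crossing a block of $n$ strands with a block of $m$ equally oriented strands is
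invertible, since $q \ne 0$. By the braid relation, it conjugates $x \otimes y$
to $y \otimes x$ for $x \in H_n$ and $y \in H_m$. This gives the first two
isomorphisms.

Since $d^2=0$, Lemma~\ref{lem:cycles} lets us write $d = \beta\bar d$ with
$\bar d \colon K_{n,m} \to L_{n-1,m-1}$. As $\beta$ is a monomorphism, $\bar d$
has the same kernel as $d$, namely $L_{n,m}$. Lemma~\ref{lem:boundaries}, applied
to $f = \beta \colon L_{n-1,m-1} \to K_{n-1,m-1}$, gives $g$ with
$\beta\bar dg = \beta$. Thus $\bar dg = \id$, and
\[
  0 \to L_{n,m} \xrightarrow{\ \beta\ } K_{n,m}
  \xrightarrow{\ \bar d\ } L_{n-1,m-1} \to 0
\]
is split exact.
\end{proof}

\subsection{The embedding theorem}

By Theorem~\ref{thm:relations}, there is a unital ring homomorphism
\[
  \bF \colon \fh_\Z \to K_0(\cH(q)), \qquad
  \bF(a_n) = [S_-^n], \quad \bF(b_n) = [\Lambda_+^n].
\]

\begin{theorem}[Licata--Savage] \label{thm:main}
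The homomorphism $\bF$ is injective.
\end{theorem}

We prove this in Section~\ref{sec:proof}.

In \cite[\S4]{LS13} the theorem is phrased in terms of a $2$-category, as
follows. Grade words by the number of $P$'s minus the number of $Q$'s. There are
no diagrams between words of different degrees, so $\cH(q)$ is the direct sum of
its homogeneous parts. Moreover, $\bF$ is graded if $\deg b_n = n = -\deg a_n$.
The $2$-category has the integers as objects, and the part of degree $m-n$ as its
category of morphisms from $n$ to $m$. On the morphisms from $n$ to $m$, the
functor of \cite{LS13} is the component of $\bF$ of degree $m-n$. So
Theorem~\ref{thm:main} says exactly that this functor is faithful.

\section{Action on modules for Hecke algebras} \label{sec:action}

Let $\cM$ be the direct sum, over $n \ge 0$, of the categories of
finite-dimensional $H_n$-modules. Let $P$ act on $\cM$ by induction along
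$H_n \subseteq H_{n+1}$, and let $Q$ act by restriction, with $Q=0$ on
$H_0$-modules. We describe natural transformations by bimodule maps. On
$H_n$-modules, the functors $QP$, $PQ$ and $PP$ are given by the bimodules
$H_{n+1}$, $H_n \otimes_{H_{n-1}} H_n$ and $H_{n+2}$ respectively, the second
being zero if $n=0$.

\subsection{Adjunctions}

Let $u \colon H_n \to H_{n+1}$ be the inclusion, and let
$\varepsilon \colon H_{n+1} \otimes_{H_n} H_{n+1} \to H_{n+1}$ be multiplication.
These are the unit and counit of the usual adjunction between induction and
restriction.

Let $c$ be the projection $E_n \colon H_{n+1} \to H_n$ that kills the $t_w$ with
$w \notin S_n$. These $t_w$ span an $H_n$-subbimodule, so $E_n$ is a bimodule
map. Clearly $\tau E_n = \tau$. For $1 \le i \le n+1$, put
\[
  r_i = t_i \dotsm t_n, \qquad r_i^\vee = q^{i-n-1}\,t_n \dotsm t_i,
\]
so that $r_{n+1} = r_{n+1}^\vee = 1$. The permutations $s_i \dotsm s_n$ are the
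shortest representatives of $S_{n+1}/S_n$. Hence the $r_i$ form a basis of
$H_{n+1}$ as a right $H_n$-module, and the $r_i^\vee$ form a basis as a left
$H_n$-module. In particular,
\begin{equation} \label{eq:span}
  H_{n+1} = H_n + H_nt_nH_n \quad \text{and} \quad E_n(H_nt_nH_n) = 0
  \qquad (n \ge 1).
\end{equation}
By \eqref{eq:trace}, $\tau(r_i^\vee r_jt_w) = \delta_{ij}\tau(t_w)$ for
$w \in S_n$. So $E_n(r_i^\vee r_j) = \delta_{ij}$, and
\begin{equation} \label{eq:dual}
  z = \sum_i r_iE_n(r_i^\vee z) = \sum_i E_n(zr_i)\,r_i^\vee
  \qquad (z \in H_{n+1}).
\end{equation}
It follows that, in $H_{n+1} \otimes_{H_n} H_{n+1}$,
\[
  \sum_i zr_i \otimes r_i^\vee
  = \sum_{i,j} r_jE_n(r_j^\vee zr_i) \otimes r_i^\vee
  = \sum_j r_j \otimes r_j^\vee z.
\]
Thus $\eta(1) = \sum_i r_i \otimes r_i^\vee$ defines a bimodule map $\eta$. The
equalities \eqref{eq:dual} are the zigzag identities for $(\eta,c)$.

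\subsection{Crossings}

Let $t^+$ be right multiplication by $t_{n+1}$ on $H_{n+2}$. This is a bimodule
map because $t_{n+1}$ commutes with $H_n$.

\begin{proposition} \label{prop:action}
These assignments define an action of $\cH(q)$ on $\cM$.
\end{proposition}

\begin{proof}
We first check cyclicity. Rotating $t^+$ with $(u,\varepsilon)$, we find that
$t^-$ acts on an $H_{n+2}$-module by $v \mapsto t_{n+1}v$. So \eqref{eq:cyclic}
asserts that
\[
  E_nE_{n+1}(t_{n+1}z) = E_nE_{n+1}(zt_{n+1}) \qquad (z \in H_{n+2}).
\]
Multiply both sides on the right by $h \in H_n$ and apply $\tau$. The results
agree, since
\[
  \tau(t_{n+1}zh) = \tau(zht_{n+1}) = \tau(zt_{n+1}h).
\]
As $\tau$ is nondegenerate on $H_n$, cyclicity holds.

The relations \eqref{eq:hecke} are relations of the Hecke algebra. The relations
\eqref{eq:curl} say that $E_n(1)=1$ and $E_n(H_nt_n)=0$. It remains to check
\eqref{eq:double} on $H_n$-modules. For $n=0$ it holds because $PQ=0$ and $uc=1$.
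For $n \ge 1$, formula \eqref{eq:sideways} gives
\[
  \sigma(x \otimes y) = xt_ny, \qquad
  \sigma'(z) = \sum_{i=1}^n E_n(zr_it_n) \otimes r_i^\vee,
\]
where now $r_i = t_i \dotsm t_{n-1}$ and $r_i^\vee$ are the bases of $H_n$ over
$H_{n-1}$. By \eqref{eq:span}, $\sigma'(1)=0$. For $i<n$ the braid relations give
$t_nr_it_n = r_it_nt_{n-1}$, which $E_n$ kills. Therefore
\[
  \sigma'(t_n) = E_n(t_n^2) \otimes 1 = q \otimes 1.
\]
Hence $\sigma'\sigma$ and $q$ agree on the bimodule generator $1 \otimes 1$. Also
$\sigma\sigma'$ and $q - q\,uc$ both send $1 \mapsto 0$ and $t_n \mapsto qt_n$,
and these two elements generate the bimodule $H_{n+1}$ by \eqref{eq:span}.

We have defined an action of $\cH'(q)$. It extends to $\cH(q)$ because
idempotents split in $\cM$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

Apply an object $X$ of $\cH(q)$ to the $H_0$-module $\kk$ and take the dimension
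of the result. This defines an additive map $K_0(\cH(q)) \to \Z$ that sends
$[\one]$ to $1$. So $[\one]$ has infinite additive order, and $\bF$ is injective
by Lemma~\ref{lem:simple}. \qed

\end{document}
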